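\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\newcommand{\sect}[1]{\section{#1}\setcounter{equation}{0}}
\numberwithin{equation}{section}

\newcommand{\Di}{\mathbb{D}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Dy}{\mathscr{D}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\cl}{cl}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{C}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{R}[Th]{Remark}

\begin{document}
\title[Haar Series and the Maximal Ideal Space of $H^\infty$]
{Haar Series and the Topology of the Maximal Ideal Space of $H^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brudnyi's theorem that the maximal ideal space
$M(H^\infty)$ is the Freudenthal compactification of the union $M_a$ of its
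non-trivial Gleason parts. It includes a proof of Su\'arez's theorem that the set
$M_s$ of trivial parts is totally disconnected. Carleson contours and the extension
theorems of Su\'arez and Bishop, on which the known proof rests, are replaced by one
elementary estimate for a Haar series.
\end{abstract}

\maketitle

\sect{Introduction}
This paper concerns the way in which the maximal ideal space $M(H^\infty)$ of the
algebra $H^\infty$ of bounded holomorphic functions on the unit disk $\Di$ is
assembled from its Gleason parts. The points of $M(H^\infty)$ are the nonzero
homomorphisms $x:H^\infty\to\Co$. In the weakest topology that makes all Gelfand
transforms $\hat f(x):=x(f)$ continuous, they form a compact Hausdorff space, and
point evaluations identify $\Di$ with an open subset of it. Put
\[
\rho(x,y):=\sup\{|\hat f(y)|\,:\,\|f\|_\infty\le 1,\ \hat f(x)=0\}.
\]
On $\Di$ this is the pseudohyperbolic distance. The classes of the equivalence
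relation $\rho(x,y)<1$ are the {\em Gleason parts}. Let $M_s$ be the set of points
that form a part by themselves, and let $M_a:=M(H^\infty)\setminus M_s$. The parts
in $M_a$ are analytic disks, and $\Di$ is one of them.

We take the following classical facts as known.
\begin{itemize}
\item[(F1)] $\Di$ is dense in $M(H^\infty)$ (Carleson \cite{C}).
\item[(F2)] $M_a$ is open, and each of its points lies in the closure of an
interpolating sequence in $\Di$ (Hoffman \cite{H}; see \cite[Ch.~X]{Ga}).
\item[(F3)] Let $\{w_j\}$ be an interpolating sequence with Blaschke product $B$.
There are $C,\varepsilon>0$ such that
\[
\sum_{|w_j-\zeta|\le t}(1-|w_j|)\le Ct\qquad(|\zeta|=1,\ t>0),
\]
and such that every $z\in\Di$ with $|B(z)|<\varepsilon$ satisfies $\rho(z,w_j)<1/2$
for some $j$ (see \cite[Ch.~VII, Th.~1.1, and Ch.~X, Lm.~1.4]{Ga}).
\end{itemize}

By (F1) and (F2), $M(H^\infty)$ is a compactification of the locally compact space
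$M_a$. Brudnyi \cite[Th.~4.1]{Br1} identified it as the Freudenthal compactification
$\gamma(M_a)$. His proof uses these classical facts together with two further results:
\begin{itemize}
\item[(1)] $M_s$ is totally disconnected;
\item[(2)] for every open $U\subset M(H^\infty)$, bounded holomorphic functions on
$U\cap\Di$ extend continuously to $U$.
\end{itemize}

Both are due to Su\'arez. He obtained (1) in \cite{S2} by adapting a construction of
Garnett and Nicolau \cite{GN}. In \cite{Br1} it is derived from (2) and Carleson's
contour construction. Result (2) is \cite[Th.~3.2]{S1}, and its proof also depends on
Carleson's construction. As noted in \cite[Rem.~2.3]{Br1}, one may use instead the
theorem of Bishop \cite{B}, which describes the functions that extend continuously to
$M(H^\infty)$ in terms of Carleson contours. A later approach to extension, through
bounded solutions of $\bar\partial$-equations, can be found in \cite{Br2}.

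Here we prove Brudnyi's theorem (Theorem \ref{main}) directly from (F1)--(F3). The
central statement, Theorem \ref{key}, says that a function with values $\pm1$ on the
dyadic tree has continuous limits on $M_s$ as soon as its jumps satisfy the Carleson
packing condition. To prove it, we add up the Haar functions of the jumps and call the
sum $g$. The given function is then recovered, with error $O(1/n)$, from the $n$th
powers of the dyadic averages of the bounded function $e^{i\pi g/n}$. This one
statement yields both (1) and the maximality property of $\gamma(M_a)$. No contour is
constructed and no $\bar\partial$-equation is solved.

\sect{Dyadic Averages Converge on $M_s$}
Let $\Dy$ be the set of dyadic intervals $I=[a_I,a_I+|I|)\subset[0,1)$. The parent of
$I\ne[0,1)$ is denoted by $I^*$, and $\av{g}{I}:=|I|^{-1}\int_I g$. For $I\in\Dy$ we
map the upper half-plane into $\Di$ by
\[
\Phi_I(w):=\exp\bigl(2\pi i(a_I+|I|w)\bigr),
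\]
and set
\[
z_I:=\Phi_I(i),\qquad T_I:=\{\Phi_I(s+it)\,:\,|s|\le1,\ 1\le t\le2\}.
\]
The set $T_I$ is connected and contains $z_I$. For $I\ne[0,1)$ it also contains
$z_{I^*}$, which equals $\Phi_I(2i)$ or $\Phi_I(-1+2i)$. By the Schwarz lemma,
\begin{equation}\label{schwarz}
\rho(\Phi_I(w),z_I)\le\left|\frac{w-i}{w+i}\right|,
\quad\text{so that}\quad \rho(z,z_I)<\frac12\quad\text{for } z\in T_I.
\end{equation}
The sets $T_I$ cover the annulus $e^{-4\pi}\le|z|<1$. For each $z$ in this annulus we
fix an interval $I(z)$ with $z\in T_{I(z)}$.

All limits below are limits of nets, and convergence of points is understood in
$M(H^\infty)$ unless another space is named. The first lemma is well known.

\begin{Lm}\label{near}
Let $z_\alpha,w_\alpha\in\Di$ satisfy $\rho(z_\alpha,w_\alpha)\le r<1$. If
$z_\alpha\to x\in M_s$, then $w_\alpha\to x$.
\end{Lm}
\begin{proof}
If $\|f\|_\infty\le1$ and $\hat f(x)=0$, then $f(z_\alpha)\to0$, and the
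Schwarz--Pick inequality gives $\limsup|f(w_\alpha)|\le r$. So every cluster point $y$
of $(w_\alpha)$ has $\rho(x,y)\le r$, which forces $y=x$.
\end{proof}

A net of points $z\in\Di$ tending to $x\in M_s$ eventually lies in the annulus, and
then $z_{I(z)}\to x$ by \eqref{schwarz} and the lemma. In view of (F1), {\em every point
of $M_s$ is the limit of a net of points $z_I$.}

Next, every bounded harmonic function $u$ on $\Di$ has a continuous extension $\hat u$
to $M(H^\infty)$. Indeed, if $u$ is real with conjugate $v$, then $f:=e^{u+iv}$ is
invertible in $H^\infty$, and we take $\hat u:=\log|\hat f|$. For complex $u$ we extend
the real and imaginary parts.

\begin{Lm}\label{average}
Let $g\in L^\infty[0,1)$, and let $u$ be the Poisson integral of the function
$e^{2\pi it}\mapsto g(t)$. If $z_I\to x\in M_s$, then $\av{g}{I}\to\hat u(x)$.
\end{Lm}
\begin{proof}
Extend $g$ to $\mathbb R$ with period $1$ and put $g_I(t):=g(a_I+|I|t)$. The Poisson
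integral of $g_I$ in the upper half-plane is $u\circ\Phi_I$. For each fixed $w$ we have
$\Phi_I(w)\to x$ by \eqref{schwarz} and Lemma \ref{near}, so
$u(\Phi_I(w))\to\hat u(x)$. Thus any weak$^*$ cluster point of the bounded net $(g_I)$
in $L^\infty(\mathbb R)$ has the constant Poisson integral $\hat u(x)$, and hence equals
this constant a.e. It follows that $g_I\to\hat u(x)$ weak$^*$. In particular,
$\av{g}{I}=\int_0^1g_I\to\hat u(x)$.
\end{proof}

\sect{Clopen Sets Separate the Points of $M_s$}
We call $\mathcal S\subset\Dy$ a {\em Carleson family} if, for some constant $C$,
\begin{equation}\label{packing}
\sum_{R\in\mathcal S,\ R\subseteq J}|R|\le C|J|\quad\text{for all}\quad J\in\Dy.
\end{equation}
A {\em jump} of a function $\sigma:\Dy\to\{-1,1\}$ is an interval $I\ne[0,1)$ such that
$\sigma(I)\ne\sigma(I^*)$.

\begin{Th}\label{key}
Suppose that the jumps of $\sigma:\Dy\to\{-1,1\}$ form a Carleson family. Then there is
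a continuous function $\hat\sigma:M_s\to\{-1,1\}$ such that
$\sigma(I)\to\hat\sigma(x)$ whenever $z_I\to x\in M_s$.
\end{Th}
\begin{proof}
We may assume that $\sigma([0,1))=1$. Let $\mathcal S$ be the family of jumps and $C$
its constant in \eqref{packing}. Denote by $h_R$ the Haar function equal to $1$ on the
left half of $R$, to $-1$ on the right half, and to $0$ elsewhere. These functions are
orthogonal and $\|h_R\|_2^2=|R|$, so the series
\[
g:=\sum_{R\in\mathcal S}h_R
\]
converges in $L^2[0,1)$.

Let $I\in\Dy$ and let $J$ be its left half. Each $h_R$ with $R\supseteq I$ is constant
on $J$, with value $1$ or $-1$. Therefore on $J$ we have
\[
g=k+\psi,\qquad \psi:=\sum_{R\in\mathcal S,\ R\subseteq J}h_R,
\]
where the integer $k$ has the same parity as the number of jumps $R\supseteq I$. This
number counts the sign changes of $\sigma$ on the way from $[0,1)$ down to $I$. Using
also orthogonality and \eqref{packing}, we get
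\[
e^{i\pi k}=\sigma(I),\qquad \av{\psi}{J}=0,\qquad \av{\psi^2}{J}\le C.
\]
Fix an integer $n>\pi^2C$ and put $G:=e^{i\pi g/n}\in L^\infty[0,1)$. Since
$|e^{is}-1-is|\le s^2/2$ for real $s$,
\[
\bigl|\av{G}{J}-e^{i\pi k/n}\bigr|=\bigl|\av{e^{i\pi\psi/n}}{J}-1\bigr|
\le\frac{\pi^2C}{2n^2}.
\]
As $|p^n-q^n|\le n|p-q|$ for $|p|,|q|\le1$, this gives
\begin{equation}\label{power}
\bigl|(\av{G}{J})^n-\sigma(I)\bigr|\le\frac{\pi^2C}{2n}<\frac12 .
\end{equation}

Let $u$ be the Poisson integral of $G$, and let $F:=\re(\hat u^n)\in C(M(H^\infty))$.
Suppose that $z_I\to x\in M_s$. Since $z_I\in T_J$, Lemma \ref{near} shows that
$z_J\to x$. By Lemma \ref{average}, the real part of $(\av{G}{J})^n$ tends to $F(x)$.
Now \eqref{power} implies that $|F(x)|\ge1/2$ and that eventually
$\sigma(I)=\sgn F(x)$. Every $x\in M_s$ is the limit of such a net, so $F$ has no zeros
on $M_s$, and $\hat\sigma:=\sgn F|_{M_s}$ is the required function.
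\end{proof}

\begin{C}[Su\'arez]\label{disconnected}
Any two distinct points $x,y\in M_s$ are separated by a clopen subset of $M_s$. Thus
$M_s$ is totally disconnected.
\end{C}
\begin{proof}
Choose $f\in H^\infty$ with $\hat f(x)=2$ and $\hat f(y)=-2$. Put
$g(t):=\re f(e^{2\pi it})$ and $A:=\|f\|_\infty\ge2$. Define $\sigma$ recursively by
$\sigma([0,1)):=1$ and
\[
\sigma(I):=
\begin{cases}
\sgn\av{g}{I}&\text{if }|\av{g}{I}|\ge1,\\
\sigma(I^*)&\text{otherwise.}
\end{cases}
\]
Every jump $R$ satisfies $\sigma(R)\av{g}{R}\ge1$. Fix one, and let $R_j$ be the maximal
jumps strictly contained in $R$. They are pairwise disjoint, and
$\sigma(R_j)=-\sigma(R)$. Since $A-\sigma(R)g\ge0$,
\[
(A+1)\sum_j|R_j|\le\sum_j\int_{R_j}\bigl(A-\sigma(R)g\bigr)
\le\int_R\bigl(A-\sigma(R)g\bigr)\le(A-1)|R|.
\]
Starting from the maximal jumps contained in a given $J\in\Dy$ and iterating, we see
that the lengths of all jumps in $J$ add up to at most
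\[
|J|\sum_{m\ge0}\left(\frac{A-1}{A+1}\right)^m=\frac{A+1}{2}\,|J|.
\]
So Theorem \ref{key} applies. By Lemma \ref{average}, $\av{g}{I}\to2$ as $z_I\to x$, and
$\av{g}{I}\to-2$ as $z_I\to y$. Hence $\hat\sigma(x)=1$ and $\hat\sigma(y)=-1$.
\end{proof}

\begin{R}
(1) The definition of $\sigma$ in the last proof is Doob's upcrossing argument
\cite{Do}. Stopping times of this kind are also standard in the corona construction, see
\cite[Ch.~VIII]{Ga}. Thanks to Theorem \ref{key}, we do not have to turn the stopping
intervals into a contour or to compare neighbouring intervals of equal length.

\noindent(2) The Haar series in the proof of Theorem \ref{key} is the usual dyadic BMO
function attached to a Carleson family, and it is a familiar fact that $e^{itg}$ has
small mean oscillation when $g\in{\rm BMO}$ and $t$ is small. A related result is
Sundberg's theorem that Poisson integrals of BMO functions extend continuously to maps
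of $M(H^\infty)$ into the Riemann sphere, see \cite{AS}. Theorem \ref{key} itself may be
viewed as a dyadic counterpart of the sufficiency part of Bishop's theorem \cite{B}. We
have not seen the argument leading to \eqref{power} used in this setting before.
\end{R}

\sect{The Ends of $M_a$ are the Points of $M_s$}
Let $X$ be a locally compact Hausdorff space. Consider the Hausdorff compactifications
$Y$ of $X$ with the following property:
\begin{itemize}
\item[(a)] each point of $Y\setminus X$ has a base of open neighbourhoods in $Y$ whose
boundaries are contained in $X$.
\end{itemize}
The {\em Freudenthal compactification} $\gamma(X)$ is the largest of them, see
\cite{F,M,DM}. In other words, it satisfies (a) and
\begin{itemize}
\item[(b)] for every $Y$ satisfying (a), the identity of $X$ extends to a continuous map
$\gamma(X)\to Y$.
\end{itemize}
These two properties determine $\gamma(X)$ up to a homeomorphism fixing $X$ pointwise.

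\begin{Th}[Brudnyi]\label{main}
The identity of $M_a$ extends to a homeomorphism of $M(H^\infty)$ onto $\gamma(M_a)$.
\end{Th}

Property (a) will come from Corollary \ref{disconnected}. For (b) we need two lemmas. The
first is a dyadic form of a known consequence of Hoffman's theory, cf.\
\cite[Prop.~2.4]{Br2}.

\begin{Lm}\label{compact}
If $K\subset M_a$ is compact, then $\mathcal S:=\{I\in\Dy\,:\,T_I\cap K\ne\emptyset\}$
is a Carleson family.
\end{Lm}
\begin{proof}
By (F2), each point of $K$ is a zero of $\hat B$ for some interpolating Blaschke product
$B$. So finitely many open sets $\{|\hat B|<\varepsilon\}$, with $\varepsilon$ as in
(F3), cover $K$. Let $W$ be the union of the corresponding zero sequences. By (F3) and
\eqref{schwarz}, for each $I\in\mathcal S$ there is $w_I\in W$ with
$\rho(w_I,z_I)\le(\frac12+\frac12)/(1+\frac14)=\frac45$. Since
$z_I=e^{-2\pi|I|}e^{2\pi ia_I}$, it follows that
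\[
c^{-1}|I|\le1-|w_I|\le|w_I-e^{2\pi ia_I}|\le c|I|
\]
with an absolute constant $c$. For a given value of $w_I$, these inequalities leave a
bounded number of choices for $|I|$, and then for $a_I$. So the map $I\mapsto w_I$ is at
most $N$-to-one for an absolute constant $N$. If $I\subseteq J$, they also give
$|w_I-e^{2\pi ia_J}|\le(c+2\pi)|J|$. Hence, by (F3),
\[
\sum_{I\in\mathcal S,\ I\subseteq J}|I|\ \le\
cN\sum_{\substack{w\in W\\ |w-e^{2\pi ia_J}|\le(c+2\pi)|J|}}(1-|w|)\ \le\ C'|J|,
\]
where $C'$ does not depend on $J$.
\end{proof}

\begin{Lm}\label{limit}
Let $K\subset M_a$ be compact, and let $\chi:\Di\to\{-1,1\}$ be locally constant on
$\Di\setminus K$. Then $\chi(z)$ has a limit as $z\to x$, for every $x\in M_s$.
\end{Lm}
\begin{proof}
Put $\sigma(I):=\chi(z_I)$. If $T_I$ misses $K$, then $\chi$ is constant on the connected
set $T_I$, so $I$ is not a jump of $\sigma$. By Lemma \ref{compact}, the jumps form a
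Carleson family, and Theorem \ref{key} applies.

Let $z\to x\in M_s$, so that $z_{I(z)}\to x$. Eventually $T_{I(z)}$ misses $K$, since
otherwise \eqref{schwarz} and Lemma \ref{near} would produce a net in $K$ converging to
$x\notin K$. From then on $\chi(z)=\sigma(I(z))$, which tends to $\hat\sigma(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We check (a) and (b) for the compactification $M(H^\infty)$ of $M_a$.

(a) Let $U\subset M(H^\infty)$ be an open neighbourhood of $x\in M_s$. Since $M_s$ is
compact, Corollary \ref{disconnected} provides a clopen subset $E$ of $M_s$ with
$x\in E\subset U$. Both $E$ and $M_s\setminus E$ are closed in $M(H^\infty)$. By
normality there is an open set $V$ such that
\[
E\subset V\subset\cl V\subset U\setminus(M_s\setminus E).
\]
Its boundary meets neither $E$ nor $M_s\setminus E$, so it is contained in $M_a$.

(b) Let $Y$ be a compactification of $M_a$ satisfying (a), and let $j:\Di\to Y$ be the
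inclusion. We claim that, for every $x\in M(H^\infty)$, $j(z)$ has a limit in $Y$ as
$z\to x$. For $x\in M_a$ the limit is $x$ itself.

Let $x\in M_s$. As $Y$ is compact, it suffices to rule out two distinct cluster values
$p,q\in Y$ of $j$ at $x$. We have $p\notin M_a$, for otherwise some net in $\Di$ would
converge in $M(H^\infty)$ to both $p$ and $x$. So there is an open set $V\subset Y$ with
$p\in V$ and $q\notin\cl_YV$ whose boundary $K$ is a compact subset of $M_a$. Let
$\chi:=1$ on $\Di\cap V$ and $\chi:=-1$ on $\Di\setminus V$. This function is locally
constant on $\Di\setminus K$, and both $1$ and $-1$ are among its cluster values at $x$.
This contradicts Lemma \ref{limit} and proves the claim.

Since $\Di$ is dense in $M(H^\infty)$ and $Y$ is regular, the limits of $j$ define a
continuous map $M(H^\infty)\to Y$. It is the identity on $M_a$, as required.
\end{proof}

\end{document}
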